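\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{reduction}{Reduction Rule}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\res}[2]{#1_{#2}}

\title{Reaching the Bound $2n-1$ for Irreducible Subcube Partitions\\
and the Finiteness Conjecture for Hitting Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subcube partition splits $\{0,1\}^n$ into subcubes. Equivalently, it is an unsatisfiable CNF
formula in which every two clauses clash. It is tight if it mentions all $n$ variables, and
irreducible if no proper subfamily of two or more members has a subcube as its union. A matching
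argument shows that a tight partition has at least $n+1$ members. In 2023, Filmus, Hirsch, Kurz,
Riazanov, Smal and Vinyals conjectured that a tight irreducible partition with $n\ge3$ has at least
$2n-1$ members, while the known lower bound was $n+3$. We prove their conjecture. We then deduce the
Finiteness Conjecture of Kullmann and Zhao for hitting formulas in its sharp form: a nonsingular
unsatisfiable hitting formula of deficiency $k\ge2$ has at most $4k-5$ variables. Even finiteness was
known only for $k\le3$. Both bounds are attained. The proofs combine a measure that discounts matched
members, a reduction that keeps the current instance good, and a divide-and-conquer argument.
\end{abstract}

\section{Introduction}

The \emph{deficiency} of a CNF formula, its number of clauses minus its number of variables, is a
basic parameter of unsatisfiability. By Tarsi's lemma~\cite{AL86}, a minimally unsatisfiable formula
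has deficiency at least one. Behind the lemma is a strict Hall condition: every nonempty set $J$ of
variables occurs in more than $|J|$ clauses. Matchings have guided the subject ever since. Fleischner,
Kullmann and Szeider~\cite{FKS02} used them to recognize minimally unsatisfiable formulas of fixed
deficiency in polynomial time, and Szeider~\cite{Sze04} showed that this problem is fixed-parameter
tractable. The formulas of deficiency one and two were described in~\cite{DDK98} and~\cite{KB00}.

An important subclass consists of the unsatisfiable \emph{hitting formulas}, in which any two clauses
contain a pair of opposite literals. They go back to Iwama~\cite{Iwa89} and have recently been studied
in proof complexity~\cite{FHRSV24,PS23}. The sets of assignments that falsify the clauses of such a
formula form a partition of the Boolean cube into subcubes, and every such partition arises in this way.
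Decision trees give the simplest examples. A tree with a different variable at each node shows that
Tarsi's lemma cannot be improved for this class.

Such trees have \emph{singular} variables, which occur only once with one of the two signs. Kullmann
and Zhao~\cite{KZ16} conjectured that, once singular variables are excluded, there are only finitely
many unsatisfiable hitting formulas of each deficiency $k$, up to isomorphism. This is the
\emph{Finiteness Conjecture} for hitting formulas. They further conjectured that the largest number of
variables is $4k-5$ for $k\ge2$, and they settled the case $k=3$.

Their main tool was a reduction to \emph{irreducible} formulas, which correspond to partitions that
cannot be obtained by substituting one partition into a member of another. Peitl and
Szeider~\cite{PS23} generated irreducible formulas by computer. Filmus, Hirsch, Kurz, Riazanov, Smal and
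Vinyals~\cite{FHK23} then studied their extremal properties. For each $n\ge3$ they constructed an
irreducible partition that mentions $n$ variables and has $2n-1$ members, and they conjectured that this
size is minimum. They confirmed the conjecture by computer for $n\le7$. To the best of our knowledge,
the best general lower bound was $n+3$ for $n\ge 4$, and the Finiteness Conjecture was open for every
$k\ge4$.

Our approach resembles one used for a different problem. In their algorithm for \textsc{Subset Feedback Vertex Set}
in chordal graphs, Bai and Xiao~\cite{BX24} apply a reduction based on the Dulmage--Mendelsohn
decomposition~\cite{DM58} until an auxiliary bipartite graph satisfies the strict Hall condition. They
call the resulting instances good. They then replace the budget $k$ by a measure $k-\frac23|A|$ that
discounts the matched side $A$, and they follow this measure through each operation and the reduction
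after it. Divide-and-conquer brings the general case back to the good one.

For subcube partitions, the analogue of the matched side is the set of variables, the
budget is the number of members, and the discount is two per variable. The strict Hall condition holds
here automatically, so the Dulmage--Mendelsohn reduction has nothing to remove. Our
reduction instead passes to a coarser parallel face.

\paragraph*{Contributions and Techniques.}
We obtain the following results.
\begin{enumerate}[1.]
\item We prove that for $n\ge3$ the minimum size of a tight irreducible subcube partition of
$\{0,1\}^n$ is exactly $2n-1$ (Theorem~\ref{thm:main} and Lemma~\ref{lem:example}). This settles the
conjecture of~\cite{FHK23}.
\item We prove that a nonsingular unsatisfiable hitting formula of deficiency $k\ge2$ has at most $4k-5$
variables (Theorem~\ref{thm:finite}). This settles both conjectures of~\cite{KZ16} stated above.
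\item We show that irreducibility doubles the Hall condition. Every nonempty set $J$ of variables is
mentioned either by all members or by at least $2|J|+2$ of them (Theorem~\ref{thm:hall}).
\item The main technique is to grow a face of the cube without decreasing a measure $\mu$. A single new
variable may bring only one new member, so variables are added in groups that we call ears. A maximal
matching in an auxiliary graph provides the first face. The growth process is in the spirit of extension
theorems for indecomposable graphs~\cite{ST93}.
\end{enumerate}
The proofs are self-contained, apart from one use of Hall's theorem in Corollary~\ref{cor:hall}.

\section{Preliminaries}

\subsection{Faces}

The coordinates of $\{0,1\}^n$ are called \emph{variables}. A \emph{face}, or \emph{subcube}, $C$ is
obtained by fixing the values of some variables. If $C$ fixes $x$ to $b$, we say that $C$
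\emph{mentions} $x$ and \emph{has $x=b$}. Otherwise $C$ \emph{omits} $x$, and $x$ is \emph{free} in
$C$. The \emph{dimension} $\dim C$ is the number of free variables. A \emph{facet} is a face that
mentions exactly one variable. Two faces are \emph{parallel} if they have the same free variables. For
a point $p$, we write $p\oplus x$ for the point obtained by flipping $x$.

\subsection{Subcube Partitions}

A \emph{subcube partition} $\F$ of \emph{length} $n$ is a partition of $\{0,1\}^n$ into faces, called
its \emph{members}. It is \emph{trivial} if it has one member, and \emph{tight} if every variable is
mentioned by some member. A variable is \emph{full} if it is mentioned by all members. A \emph{block}
is a face that is a union of members. Thus a member that meets a block is contained in it. The
partition is \emph{irreducible} if its only blocks are its members and the whole cube. A
\emph{coarsening} of $\F$ is a subcube partition whose members are blocks of $\F$, and it is
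\emph{strict} if it differs from $\F$.

For a face $Q$ with set $X$ of free variables, the \emph{restriction} $\res{\F}{Q}$ consists of the
nonempty sets $C\cap Q$ with $C\in\F$. We regard it as a subcube partition of $\{0,1\}^X$, so that
restrictions to parallel faces can be compared. Its size $|\res{\F}{Q}|$ is the number of members of
$\F$ that meet $Q$. The following facts will be used throughout.

\begin{lemma}\label{lem:basic}
Let $\F$ be a subcube partition.
\begin{enumerate}[\textup{(}a\textup{)}]
\item If a block $B$ meets a face $Q$, then $B\cap Q$ is a block of $\res{\F}{Q}$. Every block of a
coarsening of $\F$ is a block of $\F$.
\item A variable $x$ is full if and only if the facets $x=0$ and $x=1$ are blocks. If some member
mentions only $x$, then $x$ is full.
\item Let $p\in C\in\F$. For each variable $z$ mentioned by $C$, let $C_z$ be the member containing
$p\oplus z$. Then $C_z$ has $z=1-p_z$, and the members $C_z$ are pairwise distinct.
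\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) and the first statement of~(b) follow from the definitions. If a member is a facet, all other
members lie in the opposite facet, which gives the rest of~(b). In~(c), the member $C_z$ differs from
$C$ and so does not contain $p$. Hence it mentions $z$. For $z'\ne z$, the point $p\oplus z'$ has value
$p_z$ at $z$, so it is not in $C_z$.
\end{proof}

\subsection{Hitting Formulas}

We identify a clause with the face of assignments that falsify it. Two clauses contain opposite literals
exactly when their faces are disjoint. Hence the unsatisfiable hitting formulas on $n$ variables, all of
which occur, are the tight subcube partitions of length $n$. The \emph{deficiency} of such a partition
$\F$ is $|\F|-n$. It is \emph{nonsingular} if, for each variable $x$ and each $b\in\{0,1\}$, at least
two members have $x=b$.

\subsection{The Measure}

Given $\F$, we define the measure of a face $Q$ as
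\[
\mu(Q)=|\res{\F}{Q}|-2\dim Q .
\]
Our goal is to show that the whole cube has measure at least $-1$. When a face is enlarged, we call a
member \emph{new} if it meets the larger face but not the smaller one. The measure does not decrease
exactly when there are at least two new members per freed variable.

\section{The Auxiliary Graph and a Double Matching}\label{sec:critical}

This section treats the partitions from which the growth process starts. They need not be irreducible.

\begin{definition}[Critical Partitions]
A nontrivial subcube partition is \emph{critical} if it has no full variable, but its restriction to
every facet has one.
\end{definition}

Let $\F$ be critical. For each variable $z$ and each $b\in\{0,1\}$, choose a variable
$\tau(z,b)\neq z$ that is mentioned by all members meeting the facet $z=b$. We record two consequences
of the absence of full variables. First, $\tau(z,0)\ne\tau(z,1)$. Second,
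\begin{equation}\label{eq:omit}
\text{some member omits $\tau(z,b)$, and every such member has $z=1-b$.}
\end{equation}
The \emph{auxiliary graph} has the variables as vertices and the pairs $\{z,\tau(z,b)\}$ as edges. The
next lemma matches each variable outside a vertex cover to two members of its own.

\begin{lemma}[Double Matching]\label{lem:double}
Let $X$ be a vertex cover of the auxiliary graph, and let $Q$ be a face whose set of free variables is
$X$. Then $\mu(\{0,1\}^n)\ge\mu(Q)$.
\end{lemma}

\begin{proof}
After complementing variables, we may assume that $Q$ has $z=0$ for all $z\notin X$. The \emph{height}
of a member is the number of variables outside $X$ that it fixes to $1$.

Let $z\notin X$ and $v=\tau(z,1)$, so that $v\in X$. By~\eqref{eq:omit}, some member $D$ omits $v$ and
has $z=0$. For $b\in\{0,1\}$, take $p\in D$ with $p_v=b$. The member containing $p\oplus z$ has $z=1$
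by Lemma~\ref{lem:basic}(c). It therefore mentions $v$, and it has $v=b$. Among all members that have
$z=1$ and $v=b$, let $C(z,b)$ be one of minimum height. No $C(z,b)$ meets $Q$, so it suffices to show
that these members are pairwise distinct.

Clearly $C(z,0)\ne C(z,1)$. Suppose that $C=C(z,b)=C(z',b')$ with $z\ne z'$. Take $p\in C$ such that
every variable outside $X$ omitted by $C$ has value $0$ in $p$. Let $C'$ be the member containing
$p\oplus z'$. Its height is smaller than that of $C$. It meets the facet $z=1$, so it mentions
$\tau(z,1)$ and fixes it to $b$. By the choice of $C(z,b)$, it cannot have $z=1$. Hence $C'$ omits $z$
and contains $p\oplus z\oplus z'$. By symmetry, the member containing $p\oplus z$ also contains
$p\oplus z\oplus z'$. The two members thus coincide, contrary to Lemma~\ref{lem:basic}(c).
\end{proof}

\begin{lemma}\label{lem:three}
Let $v=\tau(z,0)$ and $v'=\tau(z,1)$. A face whose free variables are $z,v,v'$ meets at least four
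members. If it meets exactly four, then either all of them mention $z$ or none does.
\end{lemma}

\begin{proof}
Consider only the members that meet the face, and project them to the square with coordinates $v,v'$.
A member that omits $z$ mentions both $v$ and $v'$, so it projects to a single point. Let $S$ be the set
of the remaining points of the square. Then $4-|S|$ members omit $z$.

The members with $z=0$ cover $S$, and all of them mention $v$. Their number is at least the number of
values of $v$ on $S$. The same holds for the members with $z=1$ and the variable $v'$. For
$|S|=0,1,2,3,4$, these two numbers of values add up to at least $0,2,3,4,4$, respectively. The face
therefore meets at least $4,5,5,5,4$ members, respectively.
\end{proof}

\begin{lemma}\label{lem:critical}
A critical partition $\F$ of length $n$ satisfies $n\ge3$ and $|\F|\ge2n-1$.
\end{lemma}

\begin{proof}
Fix a variable $z$ and put $v=\tau(z,0)$ and $v'=\tau(z,1)$. These three variables are distinct, so
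$n\ge3$. Delete them from the auxiliary graph and take a maximal matching in what remains. Write its
edges as $\{z_i,v_i\}$ for $1\le i\le j$, where $v_i=\tau(z_i,b_i)$. The set
\[
X=\{z,v,v'\}\cup\{z_i,v_i:1\le i\le j\}
\]
is a vertex cover of size $2j+3$, and all its supersets are vertex covers as well. By
Lemma~\ref{lem:double}, it suffices to find a face of measure at least $-1$ in which all variables of
$X$ are free.

\textbf{Case 1:} $j\ge1$. By~\eqref{eq:omit}, some member $D$ has $z_1=1-b_1$. Let $Q$ be a face that
meets $D$ and whose set of free variables is $X$. Inside $Q$, set $z_i=b_i$ for all $i$. Every member
meeting the resulting face mentions all of $v_1,\dots,v_j$. The $2^j$ assignments to these variables thus
give faces that meet pairwise disjoint sets of members. Each of them meets at least four members by
Lemma~\ref{lem:three}, and none meets $D$. Hence
\[
|\res{\F}{Q}|\ge 4\cdot2^j+1\ge4j+5=2|X|-1 .
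\]

\textbf{Case 2:} $j=0$. Consider all faces whose free variables are $z,v,v'$. If one of them meets at
least five members, we are done. Otherwise Lemma~\ref{lem:three} divides them into two types, according
to whether their four members mention $z$. Both types occur, because $z$ is mentioned by some member
by~\eqref{eq:omit} and is not full. So there are two faces of different types that differ in the value
of a single variable. No member meets both. Their union is a face of dimension four that meets eight
members, and its measure is $0$.
\end{proof}

\section{The Lower Bound for Irreducible Partitions}\label{sec:irreducible}

Until the end of the proof of Theorem~\ref{thm:main}, $\F$ denotes a tight irreducible subcube
partition of length $n\ge2$.

\subsection{Good Faces}

\begin{definition}[Good Faces]
A face $Q$ is \emph{good} if the following hold:
\begin{enumerate}[(G1)]
\item every member of $\res{\F}{Q}$ mentions at least two of the free variables of $Q$;
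\item there is no face parallel to $Q$ whose restriction is a nontrivial strict coarsening of
$\res{\F}{Q}$; and
\item $\mu(Q)\ge-1$.
\end{enumerate}
\end{definition}

By (G1), each member covers at most a quarter of a good face. Hence a good face meets at least four
members.

\begin{lemma}\label{lem:start}
There is a good face of dimension at least three.
\end{lemma}

\begin{proof}
The partition $\F$ is nontrivial and has no full variable. Indeed, if $x$ were full, the two facets on
$x$ would be blocks and hence members. Then $\F$ would mention only $x$.

Among all faces whose restriction is nontrivial and has no full variable, choose $Q$ of minimum
dimension, and subject to this with $|\res{\F}{Q}|$ minimum. Property (G1) follows from
Lemma~\ref{lem:basic}(b). By Lemma~\ref{lem:basic}(a) and~(b), a coarsening of $\res{\F}{Q}$ has no full
variable either, so (G2) follows from the choice of $Q$.

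By (G1), the restriction to each facet of $Q$ is nontrivial. It then has a full variable, since
$\dim Q$ is minimum. So $\res{\F}{Q}$ is critical, and Lemma~\ref{lem:critical} gives (G3) and
$\dim Q\ge3$.
\end{proof}

\subsection{Ears and the Reduction}

Fix a good face $Q$ other than the whole cube. Let $X$ be its set of free variables, and put
$\G=\res{\F}{Q}$. The \emph{projection} of a member of $\F$ is its image in $\{0,1\}^X$. A member is
\emph{crossing} if its projection meets at least two members of $\G$. Otherwise its projection is
contained in one member of $\G$.

\begin{definition}[Ears]
An \emph{ear} is a pair of faces $Q_0\subseteq Q_1$ such that
\begin{enumerate}[(E1)]
\item $Q_0$ is parallel to $Q$ and $\res{\F}{Q_0}=\G$;
\item $Q_1$ is \emph{spanned} by $Q_0$, that is, the only block of $\res{\F}{Q_1}$ containing $Q_0$ is
$Q_1$ itself; and
\item some crossing member meets $Q_1$.
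\end{enumerate}
\end{definition}

No crossing member meets $Q_0$. Hence every ear has $\dim Q_1>\dim Q$.

\begin{lemma}\label{lem:earexists}
The pair $(Q,\{0,1\}^n)$ is an ear.
\end{lemma}

\begin{proof}
A block containing $Q$ contains more than one member, so it is the whole cube. This gives (E2). Suppose
that no member is crossing. For each $\sigma\in\G$, the points whose projection lies in $\sigma$ then
form a block other than the whole cube, and hence a member. So $\F$ mentions no variable outside $X$,
contrary to tightness.
\end{proof}

The following rule restores (G2) after a face has been enlarged.

\begin{reduction}[Coarsening Reduction]
Let $(Q_0,Q_1)$ be an ear. Suppose that $Q_1'$ is parallel to $Q_1$ and that $\res{\F}{Q_1'}$ is a
nontrivial strict coarsening of $\res{\F}{Q_1}$. Replace the ear by $(Q_0',Q_1')$, where $Q_0'$ is the
face of $Q_1'$ that corresponds to $Q_0$.
\end{reduction}

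\begin{lemma}\label{lem:safe}
The Coarsening Reduction produces an ear.
\end{lemma}

\begin{proof}
Identify $Q_1'$ with $Q_1$. Every block of $\res{\F}{Q_1'}$ is a block of $\res{\F}{Q_1}$, so (E2) is
preserved. In particular, no member of the nontrivial partition $\res{\F}{Q_1'}$ contains $Q_0'$. Hence
$\res{\F}{Q_0'}$ is a nontrivial coarsening of $\G$, and it equals $\G$ because $Q$ satisfies (G2). This
gives (E1). Finally, each member of $\res{\F}{Q_1}$ is contained in a member of $\res{\F}{Q_1'}$, so
(E3) is preserved.
\end{proof}

\subsection{The Measure Along an Ear}

In this subsection we fix an ear $(Q_0,Q_1)$ and consider only members that meet $Q_1$. Let $Y$ be the
set of variables that are free in $Q_1$ but not in $Q_0$. After complementing variables, we may assume
that $Q_0$ has $y=0$ for all $y\in Y$.

For $K\subseteq Y$, let $Q[K]$ be the face obtained from $Q_0$ by freeing the variables of $K$. We call
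$K$ \emph{spanned} if $Q[K]$ is spanned by $Q_0$, and \emph{clean} if no crossing member meets $Q[K]$.
The empty set is both spanned and clean. If $K$ is spanned but not clean, then $(Q_0,Q[K])$ is an ear.
We use the notation
\begin{align*}
Z_K(C)&=\{y\in Y\setminus K: C\text{ has }y=1\},\\
U(K)&=\{y\in Y\setminus K:\text{every member meeting $Q[K]$ mentions }y\},\\
R(K)&=Q[Y\setminus U(K)].
\end{align*}
A member $C$ meets $Q[K]$ if and only if $Z_K(C)=\varnothing$. It meets $R(K)$ if and only if
$Z_K(C)\cap U(K)=\varnothing$.

\begin{lemma}\label{lem:span}
If $K$ is spanned and $Z\subseteq Y\setminus(K\cup U(K))$, then $K\cup Z$ is spanned.
\end{lemma}

\begin{proof}
Let $B$ be a block of $\res{\F}{Q[K\cup Z]}$ that contains $Q_0$. By Lemma~\ref{lem:basic}(a), it
contains $Q[K]$. Each $z\in Z$ is omitted by a member that meets $Q[K]$. The part of this member in
$Q[K\cup Z]$ lies in $B$, so $z$ is free in $B$. Hence $B=Q[K\cup Z]$.
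\end{proof}

There are two ways to enlarge a set that is spanned and clean. The first completes an ear and loses at
most one unit of the measure. The second loses nothing, and it gains a unit unless it completes an ear.

\begin{lemma}\label{lem:cross}
Let $K$ be spanned and clean, and suppose that a crossing member meets $R(K)$. Then there is a set
$K'\supsetneq K$ that is spanned but not clean, such that
\begin{itemize}
\item if $K\neq\varnothing$, then $\mu(Q[K'])\ge\mu(Q[K])-1$; and
\item if $K=\varnothing$, then $\mu(Q[K'])\ge\mu(Q_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a crossing member $D$ meeting $R(K)$ for which $Z=Z_K(D)$ has minimum size. The set $Z$ is
disjoint from $U(K)$, and it is nonempty because $K$ is clean. Put $K'=K\cup Z$. This set is spanned by
Lemma~\ref{lem:span}. It is not clean, since $D$ meets $Q[K']$.

Let $a\ge2$ be the number of members $\sigma\in\G$ that meet the projection of $D$. For each of them,
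choose a point $p_\sigma\in D\cap Q[K']$ whose projection lies in $\sigma$. For $z\in Z$, let
$C_{\sigma,z}$ be the member containing $p_\sigma\oplus z$. It has $z=0$, it meets $R(K)$, and it
satisfies $Z_K(C_{\sigma,z})\subseteq Z\setminus\{z\}$. By the choice of $D$, it is not crossing, so its
projection lies in $\sigma$. Together with Lemma~\ref{lem:basic}(c), this shows that all $a|Z|$ members
$C_{\sigma,z}$ are distinct.

If $C_{\sigma,z}$ meets $Q[K]$, then it contains the point obtained from $p_\sigma$ by setting all
variables of $Z$ to $0$. For each $\sigma$, therefore, at most one of these members is not new.

Let $Q^*$ be the face of $Q[K']$ in which all variables of $Z$ equal $1$, and let $h$ be the number of
new members that meet $Q^*$. The member $D$ is one of them, so $h\ge1$. No $C_{\sigma,z}$ meets $Q^*$.
The number of new members is thus at least
\begin{equation}\label{eq:count}
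h+a(|Z|-1)\ \ge\ 2|Z|-1 .
\end{equation}
This proves the first assertion, and it proves the second one when $h\ge2$.

It remains to treat the case $K=\varnothing$ and $h=1$. Now $Q^*$ is parallel to $Q$. Every member other
than $D$ that meets $Q^*$ also meets $Q_0$, so its projection is a member of $\G$. The projection of $D$
is consequently the union of the remaining members of $\G$. Since $D$ is crossing, $\res{\F}{Q^*}$ is a
strict coarsening of $\G$. By (G2) it is trivial. Hence $Q^*\subseteq D$ and $a=|\G|\ge4$.

Suppose that $Z=\{z\}$. A member that meets $Q_0$ and omits $z$ would meet $Q^*$ and so would equal
$D$, which is impossible. Hence $z\in U(\varnothing)$, a contradiction. Thus $|Z|\ge2$, and the left
side of~\eqref{eq:count} is at least $1+4(|Z|-1)\ge2|Z|$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $K$ be spanned and clean, and suppose that no crossing member meets $R(K)$. Then there is a spanned
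set $K'\supsetneq K$ such that
\begin{itemize}
\item if $K'$ is not clean, then $\mu(Q[K'])\ge\mu(Q[K])$; and
\item if $K'$ is clean, then $\mu(Q[K'])\ge\mu(Q[K])+1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (E3), we have $R(K)\ne Q_1$. By (E2), the face $R(K)$ is then not a block of $\res{\F}{Q_1}$. So some
member $C$ meets $R(K)$ and omits a variable $y\in U(K)$. Choose the pair $(C,y)$ so that $Z=Z_K(C)$ has
minimum size. The set $Z$ is disjoint from $U(K)$. It is nonempty, since otherwise $C$ would meet $Q[K]$
and would mention $y$.

Put $K'=K\cup Z\cup\{y\}$. By Lemma~\ref{lem:span}, the set $K\cup Z$ is spanned. The member $C$ meets
$Q[K\cup Z]$ and omits $y$. A second application of Lemma~\ref{lem:span} shows that $K'$ is spanned.

Take $p_0\in C\cap Q[K\cup Z]$ and put $p_1=p_0\oplus y$, which also lies in $C$. For $b\in\{0,1\}$ and
$z\in Z$, let $C_{b,z}$ be the member containing $p_b\oplus z$. It has $z=0$. The member $C_{0,z}$ meets
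$R(K)$ and satisfies $Z_K(C_{0,z})\subseteq Z\setminus\{z\}$. By the choice of $(C,y)$ it mentions $y$,
so it has $y=0$. Lemma~\ref{lem:basic}(c), applied to $C_{0,z}$, shows that $C_{1,z}$ has $y=1$. It
follows from the same lemma that all $2|Z|$ members $C_{b,z}$ are distinct.

Every $C_{1,z}$ is new. If $C_{0,z}$ is not new, it contains the point obtained from $p_0$ by setting
all variables of $Z$ to $0$. So at least $2|Z|-1$ of the members $C_{b,z}$ are new.

Let $Q^*\subseteq Q[K']$ be the face through $p_1$ parallel to $Q$, and put $h=|\res{\F}{Q^*}|$. On
$Q^*$, the variable $y$ and all variables of $Z$ equal $1$. Hence no $C_{b,z}$ meets $Q^*$. Moreover,
every member meeting $Q^*$ is new, because all members meeting $Q[K]$ have $y=0$. We obtain
\[
\mu(Q[K'])-\mu(Q[K])\ \ge\ (2|Z|-1+h)-2(|Z|+1)\ =\ h-3 .
\]

The member $C$ meets $R(K)$, so it is not crossing. Its projection lies in a member of $\G$, and by (G1)
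it mentions at least two variables of $X$. Since $C$ meets $Q^*$, Lemma~\ref{lem:basic}(c) gives
$h\ge3$. If $K'$ is clean, then no crossing member meets $Q^*$. In that case $\G$ is a coarsening of
$\res{\F}{Q^*}$, and $h\ge|\G|\ge4$.
\end{proof}

\begin{lemma}\label{lem:subear}
There is an ear $(Q_0,Q_2)$ with $Q_2\subseteq Q_1$ and $\mu(Q_2)\ge\mu(Q)$.
\end{lemma}

\begin{proof}
By (E1), we have $\mu(Q_0)=\mu(Q)$. Consider the spanned and clean sets $K$ that are empty or satisfy
$\mu(Q[K])\ge\mu(Q)+1$, and choose one of maximum size.

If a crossing member meets $R(K)$, then Lemma~\ref{lem:cross} gives the required ear $(Q_0,Q[K'])$.
Otherwise, take $K'$ from Lemma~\ref{lem:open}. If $K'$ were clean, it would contradict the choice of
$K$. So $(Q_0,Q[K'])$ is an ear, and $\mu(Q[K'])\ge\mu(Q[K])\ge\mu(Q)$.
\end{proof}

\subsection{Growing a Good Face}

\begin{lemma}\label{lem:grow}
For every good face $Q$ other than the whole cube, there is a good face of larger dimension.
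\end{lemma}

\begin{proof}
An ear exists by Lemma~\ref{lem:earexists}. Choose an ear $(Q_0,Q_1)$ with $\dim Q_1$ minimum, and
subject to this with $|\res{\F}{Q_1}|$ minimum. We show that $Q_1$ is good.

The partition $\res{\F}{Q_1}$ is nontrivial. Suppose that one of its members mentions only one variable
$x$, so that $x$ is full in $\res{\F}{Q_1}$. If $x\in X$, this member restricts to a member of $\G$ that
mentions only $x$, contrary to (G1) for $Q$. If $x\notin X$, then one of the two facets of $Q_1$ on $x$
is a block containing $Q_0$, contrary to (E2). Hence $Q_1$ satisfies (G1).

If (G2) failed, the Coarsening Reduction would apply. By Lemma~\ref{lem:safe}, it would produce an ear of
the same dimension with fewer members. Hence $Q_1$ satisfies (G2).

Finally, the ear given by Lemma~\ref{lem:subear} has $Q_2=Q_1$, since $\dim Q_1$ is minimum. Therefore
$\mu(Q_1)\ge\mu(Q)\ge-1$.
\end{proof}

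\begin{theorem}\label{thm:main}
Every tight irreducible subcube partition $\F$ of length $n\ge2$ satisfies $n\ge3$ and $|\F|\ge2n-1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:start} gives a good face and shows that $n\ge3$. By Lemma~\ref{lem:grow}, a good face of
maximum dimension is the whole cube. For this face, (G3) reads $|\F|-2n\ge-1$.
\end{proof}

Partitions attaining this bound were found in~\cite{FHK23}. We include an example for completeness.

\begin{lemma}\label{lem:example}
For every $n\ge3$, there is a tight irreducible subcube partition of length $n$ with $2n-1$ members.
\end{lemma}

\begin{proof}
Let $j=n-1$, and name the variables $y,x_1,\dots,x_j$. Writing $*$ for an omitted variable, take
\[
D=(*;\,1^j),\qquad A_i=(0;\,1^{i-1}\,0\,*^{j-i}),\qquad B_i=(1;\,*^{i-1}\,0\,1^{j-i})
\qquad(1\le i\le j).
\]
These $2j+1$ faces form a tight partition. Let $R$ be a block containing at least two of them.

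Suppose that $R$ has $y=0$. Then it contains $A_i$ and $A_l$ for some $i<l$, so $x_i,\dots,x_j$ are
free in $R$. Hence $R$ meets $D$, which omits $y$, a contradiction. The case $y=1$ is symmetric. So $y$
is free in $R$.

By symmetry, we may assume that $R$ contains some $A_i$. Then $R$ has a point with $y=1$ and $x_j=0$, so
it contains $B_j$. In turn, it has a point with $y=0$ and $x_1=0$, so it contains $A_1$. The only face
containing both $A_1$ and $B_j$ is the whole cube.
\end{proof}

\section{The Finiteness Conjecture for Hitting Formulas}

We now allow reducible partitions. Splitting a formula along its blocks is due to Kullmann and
Zhao~\cite{KZ16}. With Theorem~\ref{thm:main} available for each piece, it gives the sharp bound.

\subsection{The Divide-and-Conquer Procedure}

Let $\F$ be a tight subcube partition of length $n\ge1$. We build a rooted tree whose nodes are blocks
of $\F$ with at least two members. The root is the whole cube. At a node $R$, choose a nontrivial
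coarsening $\G_R$ of $\res{\F}{R}$ with as few members as possible. It is irreducible, since otherwise
merging the members in one of its blocks would give a smaller nontrivial coarsening. The children of $R$
are the members of $\G_R$ that are not members of $\F$.

Let $X_R$ be the set of free variables of $R$ mentioned by $\G_R$. Put $n_R=|X_R|$ and $m_R=|\G_R|$.
Discarding the other variables turns $\G_R$ into a tight irreducible partition of length $n_R\ge1$. By
Theorem~\ref{thm:main},
\begin{equation}\label{eq:nodes}
\text{either } (n_R,m_R)=(1,2),\quad\text{or } n_R\ge3\text{ and }m_R\ge2n_R-1 .
\end{equation}
Each node replaces one face by $m_R$ faces, so
\begin{equation}\label{eq:sum}
|\F|-1=\sum_R(m_R-1).
\end{equation}
If a member $C$ mentions $x$, then $x\in X_R$ for some node $R$ containing $C$. In particular, the sets
$X_R$ cover all variables. We call a variable \emph{repeated} if it lies in at least two of these sets.

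\subsection{Counting the Variables}

\begin{theorem}\label{thm:finite}
A nonsingular tight subcube partition of length $n\ge1$ and deficiency $k$ satisfies $n\le4k-5$. For
every $k\ge2$, this bound is attained.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the set of nodes with $n_R\ge3$, and put $p=|\mathcal P|$. Among the nodes with
$n_R=1$, let $q$ be the number whose variable is repeated, and let $s$ be the number of the others. Let
$t$ be the number of repeated variables, and put
\[
\rho=\sum_Rn_R-n,\qquad r=\sum_{R\in\mathcal P}(m_R-1-n_R).
\]
By~\eqref{eq:nodes} and~\eqref{eq:sum}, we have $k-1=r+\rho$. Each term of $r$ is at least
$n_R-2\ge1$. Hence
\[
p\le r\qquad\text{and}\qquad\sum_{R\in\mathcal P}n_R\le r+2p .
\]
The repeated variables occur $\rho+t$ times in the sets $X_R$, and each of them occurs at least twice.
This gives $t\le\rho$ and $q\le2\rho$.

Suppose that $X_R=\{x\}$ and that $x$ is not repeated. All members mentioning $x$ lie in $R$. By
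nonsingularity, each of the two halves of $R$ on $x$ contains at least two members, so $R$ has two
children. A rooted tree has fewer nodes with two or more children than it has leaves. Therefore
$s\le p+q-1$. Every variable belongs to a node of $\mathcal P$, or is repeated, or is counted by $s$. We
conclude that
\[
n\ \le\ \sum_{R\in\mathcal P}n_R+t+s\ \le\ r+3p+3\rho-1\ \le\ 4r+3\rho-1\ \le\ 4k-5 .
\]

The bound is attained by the following construction, as already known from~\cite{KZ16}. Take a decision
tree with $k-1$ leaves and $k-2$ distinct variables. In each leaf, place the five-member partition of
Lemma~\ref{lem:example} on three new variables. In that partition, each variable takes each value in
exactly two members. The result is nonsingular and has $4k-5$ variables and $5k-5$ members.
\end{proof}

\begin{corollary}
For every $k\ge2$, a nonsingular unsatisfiable hitting formula of deficiency $k$ has at most $4k-5$
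variables and at most $5k-5$ clauses. In particular, there are only finitely many such formulas up to
isomorphism.
\end{corollary}

\section{A Doubled Hall Condition}

For a set $J$ of variables, let $N(J)$ be the set of members that mention some variable of $J$. Tarsi's
lemma comes from the inequality $|N(J)|\ge|J|+1$. Theorem~\ref{thm:main} has a local form of the same
kind.

\begin{theorem}\label{thm:hall}
Let $\F$ be a tight irreducible subcube partition, and let $J$ be a nonempty set of variables. Then
$N(J)=\F$ or $|N(J)|\ge2|J|+2$.
\end{theorem}

\begin{proof}
Suppose that $c=|\F\setminus N(J)|$ is positive, so that the length $n$ is at least two. Put
$\varepsilon=2|J|+2-|N(J)|$. Theorem~\ref{thm:main} gives $|N(J)|+c\ge2n-1\ge2|J|-1$, and hence
$\varepsilon\le c+3$. We construct another tight irreducible partition, with a set of variables for
which $c$ is unchanged and $\varepsilon$ is doubled. Since the construction can be repeated, this forces
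$\varepsilon\le0$.

Replace $J$ by two disjoint copies $J_0$ and $J_1$, and add a variable $y$. Keep the members outside
$N(J)$. Replace each $C\in N(J)$ by two members, where the one with index $b\in\{0,1\}$ has $y=b$ and
uses $J_b$ in place of $J$. Call the resulting family $\F'$. On the facet $y=b$, it is a copy of $\F$ in
which the variables of $J_{1-b}$ are omitted by all members. So $\F'$ is a tight subcube partition. The
set $J'=J_0\cup J_1\cup\{y\}$ has size $2|J|+1$ and is mentioned by exactly $2|N(J)|$ members. Its
parameters are therefore $c$ and $2\varepsilon$.

It remains to check irreducibility. Let $R$ be a block of $\F'$ with at least two members. Since $\F$ is
irreducible, the intersection of $R$ with a facet $y=b$ is empty, or the whole facet, or covered by one
member. If it is the whole facet, then $R$ contains a kept member. This member omits $y$, so $R$ is the
whole cube. Otherwise $R$ consists of exactly two members, one with $y=0$ and one with $y=1$. As $R$ is
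a face, these members mention the same variables. But the first mentions a variable of $J_0$ and the
second does not, a contradiction.
\end{proof}

\begin{corollary}\label{cor:hall}
Let $\F$ be a tight irreducible subcube partition, and let $x$ be a variable. One can assign one member
to $x$ and two members to every other variable, so that all assigned members are distinct and each
mentions its variable.
\end{corollary}

\begin{proof}
We have $|\F|\ge2n-1$, which is also true for $n=1$. By Theorem~\ref{thm:hall}, every nonempty proper
subset $J$ of the variables satisfies $|N(J)|\ge2|J|$. The set of all variables demands $2n-1$ members,
and $N(J)=\F$ for this set. Now apply Hall's theorem, with two copies of every variable other than $x$.
\end{proof}

\section{Conclusion}

We determined the minimum size of a tight irreducible subcube partition, and with it the maximum number
of variables in a nonsingular unsatisfiable hitting formula of given deficiency. Both results rest on a
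measure that charges two members to each variable. A double matching establishes the bound on a first
face, and minimal ears carry it to the whole cube. The Coarsening Reduction excludes the one
configuration in which an ear could lose a unit of the measure.

Several questions remain. Filmus et al.~\cite{FHK23} also study the minimum size over larger alphabets,
whereas our counting uses that each variable has two values. It would be interesting to describe all
partitions with exactly $2n-1$ members. Finally, the finiteness question of~\cite{KZ16} has a version
for arbitrary minimally unsatisfiable formulas, which our results do not address.

\end{document}
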